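\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wks}{\stackrel{*}{\rightharpoonup}}

\begin{document}

\title{A short proof of the small-inclusion formula for a semilinear elliptic problem in cardiac electrophysiology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beretta, Cerutti, Manzoni and Pierotti found the leading term of the boundary perturbation caused by inclusions of small volume in a stationary monodomain model of the heart. We give a short, self-contained proof of their theorem, including the symmetry of the polarization tensor and its two-sided bounds. Rellich's theorem replaces the quantitative duality and interpolation estimates. The tensor is built from solutions of the semilinear problem itself, and all its properties follow from one integration by parts. No pointwise estimate of the perturbed potential is needed. The source may change sign, and the remainder is uniform on the boundary.
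\end{abstract}

\section{Introduction}

Heart tissue that is deprived of blood conducts poorly and ceases to be excitable. The damaged region therefore alters the electric potential, and one would like to locate it from values of the potential on the surface of the heart. When the region is small, the starting point is the leading term of this alteration as the volume tends to zero.

For the linear conductivity equation and arbitrary measurable inclusions, this term was identified by Capdeboscq and Vogelius \cite{CV}; see also \cite{CV2} and, for unbounded contrast, \cite{CO}. Beretta, Cerutti, Manzoni and Pierotti \cite{BCMP} obtained the corresponding formula for a semilinear cardiac model with a source bounded below by a positive constant. Beretta, Manzoni and Ratti \cite{BMR} noted that the source need only be nonzero, and based a reconstruction algorithm on the formula. A parabolic version is proved in \cite{BCCMR}.

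The proof in \cite{BCMP} first establishes a comparison principle and uniform H\"older bounds for the perturbed potential. It then proves an $H^1$ estimate by means of a Poincar\'e inequality whose weight depends on the solution, improves the rate in $L^2$ by duality, and treats the nonlinear remainder by the Gagliardo--Nirenberg inequality. Finally it introduces auxiliary linear problems, and takes from \cite{CV} their estimates, a comparison identity, and the existence and properties of the polarization tensor.

Of these steps we keep the $H^1$ estimate, with a fixed weight, and one integration by parts. Two observations make this possible.

\emph{No improved rate is needed.} Let $w_n$ be the perturbation caused by an inclusion of volume $\delta_n$. The functions $\delta_n^{-1/2}w_n$ are bounded in $H^1$, and their equation shows that they tend weakly to zero. By Rellich's theorem they tend to zero in $L^4$. This one fact disposes of every error term, linear or nonlinear. It does not give the intermediate $L^2$ rate of \cite{BCMP}, which is not part of the main theorem.

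\emph{The equation supplies its own correctors.} Since the source may change sign, we can choose it so that the unperturbed potential equals $\xi\cdot x$ on the inclusions. It is then enough to compare two solutions of the same semilinear problem. A single identity for such a pair gives the limit of the field in the inclusions, the symmetry of the tensor, and both bounds.

Several ingredients are borrowed. The use of limit measures, and of a localized energy to bound the tensor, comes from \cite{CV}. Testing one equation with a cut-off multiple of another solution, and choosing sources whose limit solutions are locally affine, are devices of Murat and Tartar \cite{MT}; the first is also central to \cite{CV,BCMP}. Green functions are defined by duality as in \cite{LSW}. For dilations of a fixed inclusion, Sturm \cite{St} has used weak convergence of a rescaled adjoint state to avoid remainder estimates. We use no result of these papers. Beyond elementary functional analysis and measure theory, we rely only on the textbook facts (A1)--(A4) stated in the Appendix.

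Section 2 describes the model and Section 3 states the theorem. Section 4 treats the direct problem, and Section 5 proves the asymptotic formula. Section 6, which is not needed for the proof, checks that our tensor is the one used in \cite{CV,BCMP}.

\section{The model: a semilinear diffusion-reaction equation}

Let $\om\subset\R^N$, $N=2,3$, be a bounded connected open set with $C^{1,1}$ boundary. Fix a compact set $K\subset\om$ and a conductivity $0<k<1$. The inclusions are measurable sets $\omega_n\subset K$ with $\delta_n:=|\omega_n|>0$ and $\delta_n\to0$. Let $\chi_n$ be the indicator function of $\omega_n$, and put
\[
k_n=1-(1-k)\chi_n,\qquad d\mu_n=\delta_n^{-1}\chi_n\,dx .
\]
Thus $\mu_n$ is a probability measure on $K$.

We call a source $f$ \emph{admissible} if $f\in L^p(\om)$ for some $p>N$ and $f\not\equiv0$. The perturbed potential $u_n$ and the unperturbed potential $U$ are the weak solutions in $H^1(\om)$ of
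\begin{equation}\label{pn}
-\dv(k_n\nabla u_n)+(1-\chi_n)u_n^3=f\ \text{ in }\om,\qquad
\frac{\partial u_n}{\partial\mathbf n}=0\ \text{ on }\partial\om,
\end{equation}
\begin{equation}\label{p0}
-\Delta U+U^3=f\ \text{ in }\om,\qquad
\frac{\partial U}{\partial\mathbf n}=0\ \text{ on }\partial\om .
\end{equation}
The cubic term represents the ionic current, which is absent in the damaged tissue. We refer to \cite{BCMP} for the derivation from the monodomain model.

\section{Statement of the main result}

Let $N_U(x,y)$ be the Green function of $-\Delta+3U^2$ with homogeneous Neumann condition. Precisely, for $y\in\overline\om$, $N_U(\cdot,y)$ is the element of $L^2(\om)$ such that
\begin{equation}\label{green}
z(y)=\int_\om N_U(x,y)\,g(x)\,dx
\end{equation}
whenever $g\in L^2(\om)$ and $z$ is the weak solution of $-\Delta z+3U^2z=g$, $\partial z/\partial\mathbf n=0$. Its existence is checked in Section 4.1. Repeated indices are summed throughout.

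\begin{theorem}\label{main}
There exist a subsequence of $(\omega_n)$, not relabelled, a probability measure $\mu$ on $K$ with $\mu_n\wks\mu$, and functions $\M_{ij}\in L^\infty(d\mu)$, all independent of the source, with the following properties. For $\mu$-almost every $x$,
\begin{equation}\label{bounds}
\M_{ij}(x)=\M_{ji}(x),\qquad
|\xi|^2\le\M_{ij}(x)\xi_i\xi_j\le\frac1k|\xi|^2\quad\text{for all }\xi\in\R^N .
\end{equation}
For every admissible $f$, uniformly in $y\in\partial\om$,
\begin{equation}\label{formula}
(u_n-U)(y)=|\omega_n|\int_\om\Big((1-k)\M_{ij}\frac{\partial U}{\partial x_i}\frac{\partial N_U}{\partial x_j}+U^3N_U\Big)\,d\mu(x)+o(|\omega_n|).
\end{equation}
\end{theorem}

The boundary values in \eqref{formula} are those of the trace of $u_n-U$, which will be shown to be continuous. The main theorem of \cite{BCMP} (Theorem 3.1 of the arXiv version) is the case $f\ge m>0$, with $\omega_n=\omega_{\epsilon_n}$ for a sequence $\epsilon_n\to0$.

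\section{The direct problem}

We write $\|\cdot\|_q$ for the norm of $L^q(\om)$. The constants $c,C>0$ and the symbols $O$, $o$ may depend on the fixed data, including sources and cut-off functions, but never on $n$ or $y$.

\begin{proposition}\label{exist}
For admissible $f$, problems \eqref{pn} and \eqref{p0} have unique weak solutions. Moreover $U\in C(\overline\om)\cap C^1(\om)$ and $U\not\equiv0$.
\end{proposition}

\begin{proof}
The weak solutions of \eqref{pn} are the critical points of
\[
u\mapsto\int_\om\Big(\tfrac12k_n|\nabla u|^2+\tfrac14(1-\chi_n)u^4-fu\Big).
\]
This functional is $C^1$ and strictly convex on $H^1(\om)$. It is coercive by $u^4\ge2u^2-1$ and (A2). Hence it has exactly one critical point. The same holds for \eqref{p0}.

By (A1), $\Delta U=U^3-f\in L^2(\om)$, so $U\in C(\overline\om)$ by (A3). Then $\Delta U\in L^p(\om)$, so $U\in C^1(\om)$ by (A4). Finally $U\not\equiv0$ because $f\not\equiv0$.
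\end{proof}

\subsection{The Green function}

By (A2), the form
\[
A(z,\phi)=\int_\om\big(\nabla z\cdot\nabla\phi+3U^2z\phi\big)
\]
is an equivalent scalar product on $H^1(\om)$. For $g\in L^2(\om)$, the solution of $A(z,\phi)=\int_\om g\phi$ therefore satisfies $\|z\|_{H^1}\le C\|g\|_2$, and (A3) gives $\|z\|_{C(\overline\om)}\le C\|g\|_2$. By the Riesz theorem, \eqref{green} defines a unique function $G_y:=N_U(\cdot,y)\in L^2(\om)$, and
\begin{equation}\label{GL2}
\|G_y\|_2\le C\qquad\text{for all }y\in\overline\om .
\end{equation}
Since $z$ is continuous, $G_y$ depends weakly continuously on $y$. Thus for $y\in\partial\om$ it is the limit of the Green functions with interior poles.

\begin{proposition}\label{repr}
\textup{(i)} The family $\{G_y:y\in\partial\om\}$ is bounded in $C^{1,1/4}_{\rm loc}(\om)$.

\textup{(ii)} Let $g\in L^2(\om)$, let $F\in L^2(\om;\R^N)$ vanish outside $K$, and let $z\in H^1(\om)$ satisfy $A(z,\phi)=\int_\om(F\cdot\nabla\phi+g\phi)$ for all $\phi\in H^1(\om)$. Then the trace of $z$ is continuous, and
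\begin{equation}\label{rep}
z(y)=\int_\om\big(F\cdot\nabla G_y+g\,G_y\big),\qquad y\in\partial\om .
\end{equation}
\end{proposition}

\begin{proof}
(i) Taking $z\in C_c^\infty(\om)$ in \eqref{green} shows that $\Delta G_y=3U^2G_y$ in the sense of distributions. By \eqref{GL2} and (A4), the family is bounded in $H^2_{\rm loc}$, hence in $L^4_{\rm loc}$. By (A4) again, it is bounded in $W^{2,4}_{\rm loc}\subset C^{1,1/4}_{\rm loc}$.

(ii) Choose smooth fields $F_l\to F$ in $L^2$, supported in a fixed compact subset of $\om$, and let $z_l$ be the corresponding solutions. For $z_l$, formula \eqref{rep} is \eqref{green} with datum $g-\dv F_l$. Its right side converges uniformly in $y$ by (i). Its left side converges in $L^2(\partial\om)$ to the trace of $z$, because $z_l\to z$ in $H^1(\om)$.
\end{proof}

\subsection{Estimates on $u_n-U$}

Put
\[
w_n=u_n-U,\qquad r_n=3Uw_n^2+w_n^3,\qquad h_n=u_n^3-U^3=3U^2w_n+r_n .
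\]
Subtracting the weak forms of \eqref{pn} and \eqref{p0}, we obtain for all $\phi\in H^1(\om)$
\begin{equation}\label{E1}
\int_\om k_n\nabla w_n\cdot\nabla\phi+\int_{\om\setminus\omega_n}h_n\phi
=\int_{\omega_n}\big((1-k)\nabla U\cdot\nabla\phi+U^3\phi\big),
\end{equation}
or equivalently
\begin{equation}\label{E2}
A(w_n,\phi)=\int_{\omega_n}\big((1-k)\nabla u_n\cdot\nabla\phi+u_n^3\phi\big)-\int_\om r_n\phi .
\end{equation}

\begin{proposition}\label{small}
For every admissible $f$,
\begin{equation}\label{big}
\|w_n\|_{H^1}+\|\nabla u_n\|_{L^2(\omega_n)}=O(\delta_n^{1/2}),
\end{equation}
\begin{equation}\label{little}
\|w_n\|_2+\|h_n\|_2=o(\delta_n^{1/2}),\qquad\|r_n\|_2=o(\delta_n).
\end{equation}
\end{proposition}

\begin{proof}
Take $\phi=w_n$ in \eqref{E1}. We have
\[
h_nw_n=(u_n^2+u_nU+U^2)w_n^2\ge\tfrac34U^2w_n^2,
\]
and $U$, $\nabla U$ are bounded on $K$. Add $\frac34\int_{\omega_n}U^2w_n^2\le C\delta_n^{1/2}\|w_n\|_4^2$ to both sides. By (A1) and (A2),
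\[
c\|w_n\|_{H^1}^2\le\int_\om\big(k|\nabla w_n|^2+\tfrac34U^2w_n^2\big)
\le C\delta_n^{1/2}\big(\|w_n\|_{H^1}+\|w_n\|_{H^1}^2\big).
\]
For large $n$ the last term is absorbed on the left, and \eqref{big} follows.

Next,
\begin{equation}\label{rh}
\|r_n\|_2\le C\|w_n\|_4^2+\|w_n\|_6^3,\qquad\|h_n\|_2\le C\|w_n\|_2+\|r_n\|_2 .
\end{equation}
So \eqref{big} gives $\|r_n\|_2=O(\delta_n)$ and $\|u_n^3\|_{L^2(\omega_n)}=\|U^3+h_n\|_{L^2(\omega_n)}=O(\delta_n^{1/2})$. For fixed $\phi\in H^1(\om)$, equation \eqref{E2} now yields
\[
|A(\delta_n^{-1/2}w_n,\phi)|\le C\Big(\int_{\omega_n}\big(|\nabla\phi|^2+\phi^2\big)\Big)^{1/2}+C\delta_n^{1/2}\|\phi\|_2\longrightarrow0,
\]
since $|\omega_n|\to0$. Thus $\delta_n^{-1/2}w_n\rightharpoonup0$ in $H^1(\om)$. By Rellich's theorem (A1), $\|w_n\|_4=o(\delta_n^{1/2})$. Inserting this and $\|w_n\|_6^3=O(\delta_n^{3/2})$ in \eqref{rh} gives \eqref{little}.
\end{proof}

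\section{Proof of the main result}

Let $f$ and $\tilde f$ be admissible, and mark with a tilde the functions associated with $\tilde f$.

\begin{proposition}\label{recip}
For every $\psi\in C^1(\R^N)$,
\begin{equation}\label{key}
\frac1{\delta_n}\int_\om\psi\,k_n\nabla w_n\cdot\nabla\tilde w_n
=(1-k)\int\psi\,\nabla U\cdot\nabla\tilde w_n\,d\mu_n+o(1).
\end{equation}
Consequently
\begin{equation}\label{sym}
\int\psi\,\nabla\tilde U\cdot\nabla u_n\,d\mu_n=\int\psi\,\nabla U\cdot\nabla\tilde u_n\,d\mu_n+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Take $\phi=\psi\tilde w_n$ in \eqref{E1}. The terms containing $\nabla\tilde w_n$ are $\delta_n$ times those displayed in \eqref{key}. The others add up to $\int_\om S_n\tilde w_n$, where
\[
S_n=\big((1-k)\chi_n\nabla U-k_n\nabla w_n\big)\cdot\nabla\psi+\big(\chi_nU^3-(1-\chi_n)h_n\big)\psi .
\]
By Proposition \ref{small}, $\|S_n\|_2=O(\delta_n^{1/2})$ and $\|\tilde w_n\|_2=o(\delta_n^{1/2})$. This proves \eqref{key}.

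The left side of \eqref{key} is unchanged when $f$ and $\tilde f$ are exchanged. Equate the two right sides, divide by $1-k$, and add $\int\psi\,\nabla U\cdot\nabla\tilde U\,d\mu_n$ to both. This gives \eqref{sym}.
\end{proof}

We now choose special sources. Fix $\theta\in C_c^\infty(\om)$ equal to $1$ near $K$. For $\xi\in\R^N\setminus\{0\}$ put
\[
U^\xi(x)=\theta(x)\,\xi\cdot x,\qquad f^\xi=-\Delta U^\xi+(U^\xi)^3 .
\]
Then $U^\xi$ solves \eqref{p0} with source $f^\xi$, and $\nabla U^\xi=\xi$ on $K$. The source is admissible: it is smooth, and $\int_\om f^\xi U^\xi=\int_\om(|\nabla U^\xi|^2+(U^\xi)^4)>0$. Let $u_n^j$ be the solution of \eqref{pn} with source $f^{e_j}$, where $e_1,\dots,e_N$ is the standard basis.

For any admissible source, \eqref{big} gives
\begin{equation}\label{mass}
\int|\nabla u_n|\,d\mu_n\le\delta_n^{-1/2}\|\nabla u_n\|_{L^2(\omega_n)}=O(1).
\end{equation}
We may therefore pass to a subsequence along which, in the dual of $C(K)$,
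\begin{equation}\label{nu}
\mu_n\wks\mu,\qquad(\partial_iu_n^j)\,\mu_n\wks\nu_{ij}\qquad(1\le i,j\le N).
\end{equation}
Here $\mu$ is a probability measure and the $\nu_{ij}$ are finite signed measures. No further subsequence will be taken.

\begin{proposition}\label{tensor}
We have $\nu_{ij}=\M_{ij}\,\mu$, with $\M_{ij}\in L^\infty(d\mu)$ satisfying \eqref{bounds}. For every admissible $f$,
\begin{equation}\label{field}
(\partial_ju_n)\,\mu_n\wks(\partial_iU)\,\nu_{ij}\qquad(1\le j\le N).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Convergence.} Take $\tilde f=f^{e_j}$ in \eqref{sym}. Since $\nabla U$ is continuous on $K$,
\[
\int\psi\,\partial_ju_n\,d\mu_n=\int\psi\,\partial_iU\,\partial_iu_n^j\,d\mu_n+o(1)\longrightarrow\int\psi\,\partial_iU\,d\nu_{ij}.
\]
By \eqref{mass} and density this extends to all $\psi\in C(K)$, which proves \eqref{field}.

\emph{Symmetry.} For $f=f^{e_i}$, \eqref{field} says that $(\partial_ju_n^i)\,\mu_n\wks\nu_{ij}$. By \eqref{nu} the limit is also $\nu_{ji}$.

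\emph{Bounds.} Take $f=\tilde f=f^\xi$ and put $\beta=\nu_{ij}\xi_i\xi_j-|\xi|^2\mu$. By \eqref{field} and \eqref{key}, for $\psi\in C^1(\R^N)$,
\[
\int\psi\,\xi\cdot\nabla w_n\,d\mu_n\to\int\psi\,d\beta,\qquad
\frac1{\delta_n}\int_\om\psi\,k_n|\nabla w_n|^2\to(1-k)\int\psi\,d\beta .
\]
Let $\psi\ge0$. The second limit shows that $\int\psi\,d\beta\ge0$. Expanding the square and using both limits, we also find
\[
0\le\frac1{\delta_n}\int_\om\psi\,k_n\Big|\nabla w_n-\frac{1-k}{k}\chi_n\xi\Big|^2
\longrightarrow\frac{(1-k)^2}{k}|\xi|^2\int\psi\,d\mu-(1-k)\int\psi\,d\beta .
\]
Hence $0\le\beta\le\frac{1-k}{k}|\xi|^2\mu$, that is,
\[
|\xi|^2\mu\le\nu_{ij}\xi_i\xi_j\le\frac1k|\xi|^2\mu\qquad\text{as measures.}
\]
By symmetry, the choices $\xi=e_i$ and $\xi=e_i+e_j$ give $|\nu_{ij}|\le C\mu$. The Radon--Nikodym theorem then provides bounded densities $\M_{ij}=\M_{ji}$. Outside one $\mu$-null set they satisfy \eqref{bounds} for all rational $\xi$, and hence for all $\xi$.
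\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove \eqref{formula}. Apply Proposition \ref{repr}(ii) to \eqref{E2}, with $F=(1-k)\chi_n\nabla u_n$ and $g=\chi_n(U^3+h_n)-r_n$. For $y\in\partial\om$ this gives
\[
\frac{w_n(y)}{\delta_n}=\int\big((1-k)\nabla u_n\cdot\nabla G_y+U^3G_y\big)\,d\mu_n
+\frac1{\delta_n}\int_{\omega_n}h_nG_y-\frac1{\delta_n}\int_\om r_nG_y .
\]
The last two terms are bounded in absolute value by
\[
\delta_n^{-1/2}\|h_n\|_2\,\|G_y\|_{L^\infty(K)}+\delta_n^{-1}\|r_n\|_2\,\|G_y\|_2 .
\]
This tends to zero uniformly in $y$, by \eqref{little}, \eqref{GL2} and Proposition \ref{repr}(i). By Proposition \ref{tensor}, the first term tends to
\[
\int\big((1-k)\M_{ij}\,\partial_iU\,\partial_jG_y+U^3G_y\big)\,d\mu .
\]
This convergence is also uniform in $y$. Indeed, the functions $\partial_jG_y$ and $U^3G_y$ form a relatively compact subset of $C(K)$, by Proposition \ref{repr}(i) and the Arzel\`a--Ascoli theorem. A bounded weak$^*$ convergent sequence of measures converges uniformly on such a set.
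\end{proof}

\section{Identification of the polarization tensor}

In \cite{CV,BCMP} the tensor is defined by $(\partial_iv_n^j)\,\mu_n\wks\M_{ij}\,\mu$, where $v_n^j$ solves $\dv(k_n\nabla v_n^j)=0$ in $\om$ and $\partial v_n^j/\partial\mathbf n=\mathbf n\cdot e_j$ on $\partial\om$. The two definitions agree.

\begin{proposition}\label{same}
Along the original sequence, $(\partial_iv_n^j-\partial_ju_n^i)\,\mu_n\wks0$ for all $i,j$.
\end{proposition}

\begin{proof}
Fix the additive constant in $v_n^j$ so that $z_n=v_n^j-x_j$ has mean zero. Then
\[
\int_\om k_n\nabla z_n\cdot\nabla\phi=(1-k)\int_{\omega_n}e_j\cdot\nabla\phi\qquad\text{for all }\phi\in H^1(\om).
\]
This is \eqref{E1} with $U$ replaced by $x_j$ and the zero order terms deleted. Taking $\phi=z_n$ gives $\|\nabla z_n\|_2=O(\delta_n^{1/2})$. Hence
\[
\Big|\int_\om\nabla z_n\cdot\nabla\phi\Big|=(1-k)\Big|\int_{\omega_n}(e_j+\nabla z_n)\cdot\nabla\phi\Big|\le C\delta_n^{1/2}\|\nabla\phi\|_{L^2(\omega_n)} .
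\]
So $\delta_n^{-1/2}z_n$ tends weakly to zero in the space of $H^1$ functions of mean zero, and $\|z_n\|_2=o(\delta_n^{1/2})$. The proof of Proposition \ref{recip} uses only the equation and these two estimates, so \eqref{sym} holds with $(\tilde U,\tilde u_n)=(x_j,v_n^j)$. Take $f=f^{e_i}$, and extend to $\psi\in C(K)$ by density as before.
\end{proof}

In particular, suppose that $\mu_n$ and the measures $(\partial_iv_n^j)\,\mu_n$ converge along a given sequence. Then \eqref{nu} holds along it, and so does \eqref{formula}, with the tensor of \cite{CV} and without extraction. This is the more precise form of the theorem given in Section 5 of \cite{BCMP}.

\section*{Appendix: Sobolev inequalities and elliptic regularity}

The following classical facts hold for $\om$ as in Section 2. None of them involves the inclusions.

\begin{itemize}
\item[(A1)] \emph{Sobolev and Rellich} \cite[Chapter 9]{Br}. The embedding $H^1(\om)\subset L^6(\om)$ is continuous, and $H^1(\om)\subset L^4(\om)$ is compact. The trace map $H^1(\om)\to L^2(\partial\om)$ is continuous.

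\item[(A2)] \emph{Poincar\'e.} If $0\le b\in L^\infty(\om)$ and $b\not\equiv0$, there is $c>0$ such that
\[
\int_\om\big(|\nabla z|^2+bz^2\big)\ge c\|z\|_{H^1}^2\qquad\text{for all }z\in H^1(\om).
\]
Otherwise, by (A1), some sequence of unit vectors would converge in $H^1$ to a nonzero constant $a$ with $a^2\int_\om b=0$. The same argument gives the inequality with $b=0$ for functions of mean zero.

\item[(A3)] \emph{Neumann regularity} \cite[Theorem 2.4.2.7]{Gr}. Let $z\in H^1(\om)$ and $g\in L^2(\om)$ satisfy $\int_\om\nabla z\cdot\nabla\phi=\int_\om g\phi$ for all $\phi\in H^1(\om)$. Then $z\in H^2(\om)\subset C(\overline\om)$ and
\[
\|z\|_{C(\overline\om)}\le C\big(\|g\|_2+\|z\|_2\big).
\]

\item[(A4)] \emph{Interior regularity} (\cite[Theorem 9.9]{GT} and Weyl's lemma). Let $2\le q<\infty$, and let $D\Subset D'\subset\om$ be open. If $z\in L^2(D')$ has distributional Laplacian in $L^q(D')$, then $z\in W^{2,q}(D)$ and
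\[
\|z\|_{W^{2,q}(D)}\le C\big(\|\Delta z\|_{L^q(D')}+\|z\|_{L^2(D')}\big).
\]
For $q>N$, Morrey's embedding $W^{2,q}_{\rm loc}\subset C^{1,1-N/q}_{\rm loc}$ is continuous.
\end{itemize}

\end{document}
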